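\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\bsy}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Exact Equilibria in Resource Sharing Games: Uniqueness, Heavy Traffic Error, and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs of several classes buy shares of a single server, paying $\beta^\alpha$ for priority $\beta$. Wu, Bui, and Johari analyzed this game through a surrogate, the heavy traffic equilibrium. We analyze the Nash equilibrium itself. For $\alpha\ge1$ it is unique at every load and for arbitrary service rates; for each $\alpha<1$ it can fail to exist. For all $\alpha>0$ it exists and is unique in heavy traffic, and we find the optimal order of its distance from the surrogate. For equal service rates, we show that heavy traffic is the worst case for its price of anarchy, and we determine the exact exponent with which the price of anarchy can grow with the load.
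\end{abstract}

\section{Introduction}

Shared computing services often let users pay for a larger fraction of capacity. The value of such a payment depends on the queue that the user meets, and that queue depends on what everyone else pays. To predict delays and revenue, an operator needs to know whether this feedback settles at a single outcome, and how to compute it.

We study the model of Wu, Bui, and Johari \cite{wbj}, in which the server uses {\em discriminatory processor sharing} (DPS) and priority $\beta$ costs $\beta^\alpha$. Assuming a common service rate, they give an existence theorem for Nash equilibrium (NE) when $\alpha\ge1$, and leave $\alpha<1$ open. They then replace processing times by their asymptotic form as the load $\rho$ tends to one, and obtain a unique, explicit {\em heavy traffic equilibrium} (HTE). They prove that deviating from the HTE by a fixed factor gains at most $o(1/(1-\rho))$, and they bound its price of anarchy, measured with the asymptotic processing times \cite[Theorems 3, 5, 6, 8]{wbj}. These results do not say whether the NE is unique, whether it lies near the HTE, or how efficient it is.

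Other related work is as follows. Fayolle, Mitrani, and Iasnogorodski \cite{fmi} computed mean DPS processing times, and Rege and Sengupta \cite{rs} found the heavy traffic limit. Haviv and van der Wal \cite{hw} found the unique symmetric pure equilibrium for one class and linear prices. Doncel et al.\ \cite{dabp} study a DPS game in which whole classes buy weights to meet deadlines; they solve it for two classes and approximate it in general. Haviv and Ravner \cite{hr} prove existence and characterize multiclass equilibria under a different discipline, accumulating priority. Our route to uniqueness is Rosen's monotonicity criterion \cite{rosen}, whose ideas have also been applied to contests with private values \cite{eq}. The difficulty here is to verify the criterion. We know of no earlier uniqueness, convergence, or efficiency theorem for the exact multiclass NE of this game.

We make three contributions.

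{\em (1) Uniqueness at every load.} For $\alpha\ge1$ there is exactly one NE, for any number of classes and any service rates. The range of $\alpha$ is sharp: for each $\alpha<1$ some two-class system has no NE. This answers the existence question of \cite{wbj} in the negative.

{\em (2) The optimal approximation error.} Let $R=(c_{\max}/c_{\min})^{1/(\alpha+1)}$ measure the spread of delay costs. For any $\alpha>0$, once $(1-\rho)R$ is small there is exactly one NE, and its relative distance from the HTE is $O((1-\rho)R)$. This order is optimal, and the bound is uniform in the number of classes and their arrival rates. For fixed costs, the gain from any deviation from the HTE is $O(1-\rho)$. Unequal service rates are allowed, an extension conjectured in \cite{wbj}.

{\em (3) Efficiency of the exact equilibrium.} For equal service rates, the bound of \cite{wbj} for the HTE is exactly the supremum over loads of the price of anarchy of the NE. We also give a bound of optimal order that does not involve costs or arrival rates. For $K$ classes and linear prices it is $(1-\rho)^{-1+1/(2^K-1)}$.

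Sections \ref{sec:game}, \ref{sec:ht}, and \ref{sec:eff} state these results in turn, and Section \ref{sec:dis} lists what remains open. The Appendix contains all proofs.

\section{Resource Sharing Game}\label{sec:game}

There are $K$ classes and one server of unit speed. Class $i$ has Poisson arrivals of rate $\lambda_i>0$, independent exponential service requirements of mean $m_i=1/\mu_i$, and delay cost $c_i$ per unit time, where $c_1\ge\dots\ge c_K>0$. Put
\[
\rho_i=\lambda_im_i,\qquad \rho=\sum_i\rho_i<1,\qquad \eps=1-\rho,\qquad \theta=\frac1{\alpha+1}.
\]
An arriving job does not see the queue. It picks a priority $\beta>0$ and pays $\beta^\alpha$. Capacity is divided among the jobs present in proportion to their priorities.

\subsection{Nash Equilibrium}

We call $b=\mu_i\beta$ the {\em weight} of a class $i$ job with priority $\beta$. Suppose each class $k$ uses priority $\beta_k$, with weight $b_k=\mu_k\beta_k$. Let $V_i(b)=V_i(b;\bsy b)$ be the mean time in the system of a single class $i$ job that arrives in steady state with weight $b$. Primes denote derivatives in $b$. Write $W_i=V_i(b_i)$. Multiplying all weights by one constant leaves these times unchanged.

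\begin{definition}
The vector $\bsy\beta$ is a {\bf Nash equilibrium} if, for each $i$, $\beta_i$ minimizes $c_iV_i(\mu_i\beta;\bsy b)+\beta^\alpha$ over $\beta>0$.
\end{definition}

This is the job level equilibrium of \cite{wbj}. Equivalently, $b_i$ minimizes $\hat c_iV_i(b)+b^\alpha$, where $\hat c_i=c_i\mu_i^\alpha$. The first order conditions are
\begin{equation}\label{foc}
\alpha b_i^{\alpha+1}=\hat c_i\Omega_i,\qquad\text{where }\Omega_i=-b_i^2V_i'(b_i).
\end{equation}

\subsection{Characterizing Processing Times}

Define
\[
g(z)=\eps+\sum_k\frac{\rho_kz}{z+b_k},\qquad h=\frac1g,\qquad S(\omega)=|h(\ii\omega)|^2,\qquad \nu_k(\omega)=\frac{b_k^2}{b_k^2+\omega^2}.
\]
The function $g$ increases between its real poles, with $g(0)>0$ and $g(\infty)=1$. So its zeros $-a_j$, which also appear in \cite{fmi}, are simple and negative, and no $a_j$ equals a $b_k$. Partial fractions of $h(z)$ and $h(z)h(-z)$ give
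\begin{equation}\label{pf}
h(z)=1+\sum_j\frac{w_ja_j}{z+a_j},\qquad S(\omega)=1+\sum_j\frac{s_j}{a_j^2+\omega^2},
\end{equation}
with $w_j>0$ and $s_j=2w_ja_j^2h(a_j)$. Denote the Poisson integral by
\[
P_b[\Phi]=\frac2\pi\int_0^\infty\Phi(\omega)\frac{b\,d\omega}{b^2+\omega^2}.
\]

\begin{theorem}\label{thm:V}
The processing times are
\begin{equation}\label{poisson}
V_i(b)=m_ih(b)+\sum_k\rho_km_kP_b[S\nu_k].
\end{equation}
If all $\mu_i=\mu$, this equals $P_b[S]/\mu$. In all cases $V_i$ is strictly decreasing and strictly convex, while $bV_i(b)$ and $-b^2V_i'(b)$ are increasing.
\end{theorem}

\subsection{Existence and Uniqueness of NE}

Formula \eqref{poisson} lets us compare the effect of a job's own weight on its marginal delay with the effect of the other weights. The outcome is Rosen's condition, with the loads as multipliers.

\begin{proposition}\label{prop:mono}
For any two distinct positive weight vectors $\bsy b$ and $\tilde{\bsy b}$,
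\[
\sum_i\rho_i(b_i-\tilde b_i)\big[V_i'(b_i;\bsy b)-V_i'(\tilde b_i;\tilde{\bsy b})\big]>0.
\]
\end{proposition}

\begin{theorem}\label{thm:unique}
If $\alpha\ge1$, every system has exactly one NE. For each $\alpha\in(0,1)$, there is a two-class system with equal service rates that has no NE.
\end{theorem}

\section{Heavy Traffic Approximation}\label{sec:ht}

The counterexamples in Theorem \ref{thm:unique} are lightly loaded. We now show that near capacity the game is well behaved for every $\alpha$. Fix $M\ge\max_i\mu_i/\min_i\mu_i$. Constants in this section depend only on $\alpha$ and $M$.

\subsection{Approximating the Processing Time}

Let
\begin{equation}\label{ubar}
V^{HT}(b;\bsy b)=\frac{\bar u}{b},\qquad \bar u=\frac{\sum_k\rho_km_k}{\eps\sum_k\rho_k/b_k}.
\end{equation}
For equal service rates this is the approximation used in \cite{wbj}.

\begin{proposition}\label{prop:approx}
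If any two of $b,b_1,\dots,b_K$ have ratio at most $\Lambda$, and $\eps\Lambda\le1/2$, then $V_i(b)=(1+O(\eps\Lambda))V^{HT}(b;\bsy b)$.
\end{proposition}

\subsection{Heavy Traffic Equilibrium}

The HTE is the equilibrium of the game with $V^{HT}$ in place of $V_i$. Its weights satisfy $\alpha b_i^{\alpha+1}=\hat c_i\bar u$. Substituting this into \eqref{ubar} determines $\bar u$ and gives
\begin{equation}\label{hte}
\beta_i^{HT}=(c_im_i)^\theta\left[\frac{\sum_k\rho_km_k}{\alpha\eps\sum_k\rho_km_k(c_km_k)^{-\theta}}\right]^{1/\alpha}.
\end{equation}
Let $W_i^{HT}$ be the value of $V^{HT}$ for class $i$ at the HTE, and let $R=(c_1/c_K)^\theta$.

\begin{theorem}\label{thm:ht}
Let $\alpha>0$. There are constants $\eps_0,C,C'>0$ such that the following hold whenever $\eps R\le\eps_0$.
\begin{enumerate}
\item There is exactly one NE, and for every $i$ it satisfies
\[
|\beta_i/\beta_i^{HT}-1|\le C\eps R,\qquad |W_i/W_i^{HT}-1|\le C\eps R.
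\]
\item If the other jobs play the HTE, a class $i$ job can lower its true cost by at most $C(\eps R)^2(\beta_i^{HT})^\alpha$ by deviating from $\beta_i^{HT}$.
\item For each such pair $(\eps,R)$, some two-class system has $\max_i|\beta_i/\beta_i^{HT}-1|\ge C'\eps R$.
\end{enumerate}
\end{theorem}

For fixed costs and service rates, $(\beta_i^{HT})^\alpha=O(1/\eps)$, so the gain in part 2 is $O(\eps)$. The factor $R$ accounts for a numerical finding of \cite{wbj}: the error grows with the spread of the costs.

\section{Efficiency}\label{sec:eff}

In this section all service rates are equal, as in \cite{wbj}. The system processing cost of an NE is $\cC=\sum_i\lambda_ic_iW_i$, with the true processing times. Its price of anarchy is $\cC/\cC^{opt}$, where $\cC^{opt}$ is the cost of the optimal policy, preemptive priority in the order of the costs \cite{cs}. Put
\[
\Pi=\frac{\sum_i\lambda_i(c_i/c_K)^{1-\theta}}{\sum_i\lambda_i(c_i/c_K)^{-\theta}},\qquad
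H=\frac{\sum_i\lambda_i}{\sum_i\lambda_i(c_i/c_K)^{-\theta}},\qquad
\delta=\frac{\sum_i\lambda_i(c_i/c_K-1)}{\sum_i\lambda_i}.
\]
Here $\Pi$ is the sharper of the two bounds for the HTE in \cite[Theorem 8]{wbj}. We have $H<\Pi$ unless all costs are equal.

\begin{theorem}\label{thm:poa}
For every $\alpha>0$ and every load, every NE satisfies
\[
\frac{\cC}{\cC^{opt}}\le\frac{\Pi+\eps\delta H}{1+\eps\delta}\le\Pi .
\]
For fixed costs and arrival rates, $\cC/\cC^{opt}\to\Pi$ as $\rho\to1$.
\end{theorem}

The quantity $\Pi$ can be arbitrarily large. The next theorem shows how close to capacity a system must run for a large loss to occur.

\begin{theorem}\label{thm:exp}
Fix $\alpha>0$ and $K\ge2$, and let $D=((\alpha+1)^K-1)/\alpha$. The supremum of $\cC/\cC^{opt}$ over all $K$-class systems of load $\rho$ and all their NE is $\Theta\big((1-\rho)^{-1+1/D}\big)$ as $\rho\to1$.
\end{theorem}

\section{Discussion and Conclusions}\label{sec:dis}

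Under convex prices the game makes a single prediction at every load, and \eqref{hte} computes that prediction accurately when $\eps R$ is small. Two questions are not settled here.

{\em Concave prices.} For $\alpha<1$ outside heavy traffic, we do not know whether there can be several NE, and we have not described the randomized equilibria.

{\em Efficiency with unequal service rates.} Theorem \ref{thm:ht} gives the equilibrium cost in heavy traffic for arbitrary rates. The bounds of Section \ref{sec:eff} use the fact that all classes face the same function $V$, and we have not extended them.

\begin{thebibliography}{10}
\bibitem{cs} D.~R. Cox and W.~L. Smith. {\em Queues}. Methuen, 1961.
\bibitem{dabp} J.~Doncel, U.~Ayesta, O.~Brun, and B.~Prabhu. A resource-sharing game with relative priorities. {\em Performance Evaluation}, 79:287--305, 2014.
\bibitem{eq} C.~Ewerhart and F.~Quartieri. Unique equilibrium in contests with incomplete information. {\em Economic Theory}, 70:243--271, 2020.
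\bibitem{fmi} G.~Fayolle, I.~Mitrani, and R.~Iasnogorodski. Sharing a processor among many job classes. {\em Journal of the ACM}, 27:519--532, 1980.
\bibitem{hr} M.~Haviv and L.~Ravner. Strategic bidding in an accumulating priority queue: equilibrium analysis. arXiv:1510.03575.
\bibitem{hw} M.~Haviv and J.~van der Wal. Equilibrium strategies for processor sharing and random queues with relative priorities. {\em Probability in the Engineering and Informational Sciences}, 11:403--412, 1997.
\bibitem{osi} N.~Osipova. Comparison of the discriminatory processor sharing policies. arXiv:0803.2129.
\bibitem{rs} K.~Rege and B.~Sengupta. Queue-length distribution for the discriminatory processor-sharing queue. {\em Operations Research}, 44:653--657, 1996.
\bibitem{rosen} J.~B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. {\em Econometrica}, 33:520--534, 1965.
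\bibitem{wbj} Y.~Wu, L.~Bui, and R.~Johari. Heavy traffic approximation of equilibria in resource sharing games. arXiv:1109.6166.
\end{thebibliography}

\appendix

\subsection{Proof of Theorem \ref{thm:V}}

We start with the tagged job argument of \cite{hw,wbj}, allowing unequal rates. Tag a class $i$ job with priority $\beta$ and weight $b$, and let $n_k$ count the other jobs of class $k$. Set
\[
T(\bsy n)=h(b)\Big(m_i+\sum_k\frac{n_k\beta_k}{b+b_k}\Big)
\]
until the tagged job leaves at time $\tau$, and set $T=0$ afterwards. Arrivals give $T$ the drift $h(b)(1-g(b))=h(b)-1$. Departures give it the drift
\[
-\frac{bT(\bsy n)+h(b)\sum_kn_kb_k\beta_k/(b+b_k)}{\beta+\sum_kn_k\beta_k}=-h(b).
\]
The total drift is $-1$, so Dynkin's formula gives $\E\tau\le T(\bsy n)$. The number of arrivals before $\tau$ is therefore integrable, and dominated convergence gives $\E\tau=T(\bsy n)$.

Put $u_k=b_kW_k$; these are finite because the mean workload is finite. Averaging over the steady state and using Little's law,
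\begin{equation}\label{tag}
V_i(b)=h(b)\big(m_i+f(b)\big),\qquad f(z)=\sum_k\frac{\rho_ku_k}{z+b_k}.
\end{equation}
At $b=b_i$ this is the linear system of \cite{fmi}, which we rearrange as
\begin{equation}\label{net}
\frac{\eps u_i}{b_i}+\sum_k\rho_k\frac{u_i-u_k}{b_i+b_k}=m_i .
\end{equation}
Multiplying by $\rho_i$ and summing gives the conservation law
\begin{equation}\label{cons}
\eps\sum_i\rho_iW_i=\sum_i\rho_im_i .
\end{equation}

Let $n(z)=\sum_k\rho_km_kb_k/(z+b_k)$. Then
\[
f(z)g(-z)+f(-z)g(z)=n(z)+n(-z).
\]
Indeed, both sides are even, vanish at infinity, and have only simple poles, at the points $\pm b_k$. Their residues agree because $u_kg(b_k)-b_kf(b_k)=b_km_k$ by \eqref{tag}. Dividing by $g(z)g(-z)$ at $z=\ii\omega$ gives $\Re(hf)=S\sum_k\rho_km_k\nu_k$. Since $hf$ is bounded and analytic in the right half plane, Poisson's formula yields \eqref{poisson}.

Likewise $V_i=P_b[\Phi]$ with $\Phi=m_i\Re h+S\Re n$. For equal rates, $n=(1-g)/\mu$ and so $\Phi=S/\mu$. By \eqref{pf}, $\Phi$ is positive and strictly decreasing. Positivity shows that $bV_i(b)$ increases. The other claims follow from integration by parts, which gives
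\[
-V_i'(b)=\frac2\pi\int_0^\infty\frac{\omega}{b^2+\omega^2}\,(-\Phi'(\omega))\,d\omega .
\]

\subsection{Proof of Proposition \ref{prop:mono}}

Fix $\bsy v\ne0$. A dot denotes the derivative along $\bsy b+t\bsy v$ at $t=0$, with the argument of the function held fixed. Let $Y_l(b)=P_b[S\nu_l]$. By \eqref{poisson}, the derivative of $\sum_i\rho_iv_iV_i'(b_i+tv_i;\bsy b+t\bsy v)$ is $\sum_l\rho_lm_l\mathcal E_l$, where
\[
\mathcal E_l=v_l^2h''(b_l)+v_l\dot h'(b_l)+\sum_i\rho_iv_i^2Y_l''(b_i)+\sum_i\rho_iv_i\dot Y_l'(b_i).
\]
We prove that each $\mathcal E_l>0$. The proposition then follows by integrating along a segment.

Fix $l$ and rescale $\bsy b,\bsy v$ so that $b_l=1$. Write $x=v_l$, $Y=Y_l$, $\nu=\nu_l=1/(1+\omega^2)$, and $r=\omega/\sqrt{1+\omega^2}$. Let
\[
\eta(z)=\frac{\dot g(z)}{g(z)}=-h(z)\sum_i\frac{\rho_iv_iz}{(z+b_i)^2}.
\]
At $z=\ii\omega$ write $h=A-\ii B$ and $\eta_1=\Re\eta$, and put $\sigma=\Re(zg'/g)=-\omega S'/(2S)$. By \eqref{pf}, $A,B,\sigma>0$. Unmarked integrals are over $\omega\in(0,\infty)$. In Steps 3 and 4 we add an index $0$ with $\rho_0=\eps$ and $b_0=v_0=0$, so that $g=\sum_{i\ge0}\rho_iz/(z+b_i)$.

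{\em Step 1: An identity for $\mathcal E_l$.} We have $\dot h=-\eta h$, $\dot S=-2S\eta_1$, and $\dot\nu=2x\nu r^2$. Since $\Im g/\omega=\sum_i\rho_ib_i/(b_i^2+\omega^2)$ and $S\dot g=\eta\bar h$,
\[
\sum_i\rho_iv_i\dot Y'(b_i)=\frac2\pi\int(\dot\nu-2\nu\eta_1)\Im(\eta\bar h)\frac{d\omega}\omega .
\]
Let $N(z)=b_l/(z+b_l)$, so that $\Re N=\nu$. The rational function $\dot h\dot N$ has no poles in the closed right half plane and vanishes at $0$ and $\infty$. Cauchy's theorem gives $\int\Im(\dot h\dot N)\,d\omega/\omega=0$. Hence Poisson's formula for $\dot h$ gives
\[
x\dot h'(1)=-\frac2\pi\int\Re\dot h\,\Im\dot N\,\frac{d\omega}\omega=-\frac2\pi\int\dot\nu\,\Im(\eta h)\frac{d\omega}\omega .
\]
Now $\Im(\eta\bar h)-\Im(\eta h)=2B\eta_1$ and $2\eta_1\Im(\eta\bar h)=A\Im(\eta^2)+2B\eta_1^2$. Therefore
\begin{equation}\label{ident}
\mathcal E_l=\sum_i\rho_iv_i^2Y''(b_i)-L(\eta^2)+J,
\end{equation}
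where
\[
L(F)=\frac2\pi\int\nu A\Im F\,\frac{d\omega}\omega,\qquad
J=x^2h''(1)+\frac{8x}\pi\int\nu r^2B\eta_1\frac{d\omega}\omega-\frac4\pi\int\nu B\eta_1^2\frac{d\omega}\omega .
\]

{\em Step 2: The first term.} Partial fractions of $S\nu$, with $P_b[(a^2+\omega^2)^{-1}]=1/(a(a+b))$, give
\begin{equation}\label{Ypp}
Y''(b)=\frac2{(1+b)^3}+\sum_j\frac{s_j}{1-a_j^2}\left[\frac2{a_j(a_j+b)^3}-\frac2{(1+b)^3}\right].
\end{equation}
We also have
\[
\int\frac{3\omega^3\,d\omega}{(a^2+\omega^2)^{5/2}(b^2+\omega^2)^{3/2}}
=\frac3{(b^2-a^2)^3}\int_1^{b/a}\frac{(b^2-a^2y^2)(y^2-1)}{y^2}\,dy=\frac2{a(a+b)^3},
\]
by the substitution $y^2=(b^2+\omega^2)/(a^2+\omega^2)$; the case $a=b$ follows by continuity. Define $X_j=(1+\omega^2)/(a_j^2+\omega^2)$ and
\[
\Theta=1+\sum_js_j\frac{X_j^{5/2}-1}{1-a_j^2},\qquad
dQ=3\nu r^3\sum_i\frac{\rho_iv_i^2}{(b_i^2+\omega^2)^{3/2}}\,d\omega .
\]
Each summand of $\Theta$ decreases in $\omega$, and
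\begin{equation}\label{budget}
\sum_i\rho_iv_i^2Y''(b_i)=\int\Theta\,dQ,\qquad \sum_i\frac{2\rho_iv_i^2}{(1+b_i)^3}=\int dQ .
\end{equation}
The function $\phi(X)=(X^{5/2}-1)/(X-1)=\frac52\int_0^1(1-y+yX)^{3/2}dy$ is convex. Give mass $1$ to the point $X=0$ and mass $s_j/(a_j^2+\omega^2)$ to $X_j$. The total mass is $S$, the mean is $\sigma/r^2$, and the integral of $\phi$ is $\Theta$. With $p=\sqrt\sigma/r$, Jensen's inequality gives
\begin{equation}\label{jensen}
\Theta\ge S\phi(p^2)=S\Big(p^3+p+\frac1{1+p}\Big)\ge S\Big(p^3+\frac p2\Big)+\Big(\sqrt2-\frac12\Big)S .
\end{equation}

{\em Step 3: The term $L(\eta^2)$.} We claim that
\begin{equation}\label{Lbound}
L(\eta^2)\le0.26\int\big(\Theta+h(1)^2\big)\,dQ .
\end{equation}
Let $F$ be a real rational function, bounded in the right half plane, with $F(0)=0$. Partial fractions of $\nu A$ and Poisson's formula for $F(z)/z$ give
\begin{equation}\label{Lform}
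L(F)=F(1)+\sum_j\frac{w_ja_j^2}{1-a_j^2}\left[\frac{F(a_j)}{a_j^2}-F(1)\right].
\end{equation}
So $L(F)\ge0$ whenever $F(z)/z^2$ is nonincreasing on $(0,\infty)$, since its limit at infinity is zero.

Comparing \eqref{Lform} with \eqref{Ypp},
\[
L\Big(\frac{zh}{(z+b)^3}\Big)-\frac{Y''(b)}4
=\frac1{(1+b)^3}\left[h(1)\Big(1-\sum_j\frac{w_ja_j^2}{1-a_j^2}\Big)-\frac12\Big(1-\sum_j\frac{s_j}{1-a_j^2}\Big)\right].
\]
By \eqref{pf}, the two inner parentheses equal $(h(1)+h(-1))/2$ and $h(1)h(-1)$. The bracket is thus $h(1)^2/2$. For $F_2=zh\sum_i\rho_iv_i^2/(z+b_i)^3$, we obtain $L(F_2)=\frac14\int(\Theta+h(1)^2)\,dQ$ from \eqref{budget}. It remains to show that $(1.04F_2-\eta^2)/z^2$ is nonincreasing.

Fix real $z>0$. Let $\E$ average over $i\ge0$ with probabilities $\rho_izh(z)/(z+b_i)$. Put $\xi_i=v_i/(z+b_i)$, $t_i=z/(z+b_i)$, $T=\E t\in(0,1)$, and $e=\E\xi$. Then $\eta=-e$ and $F_2=\E\xi^2$. Differentiation gives
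\[
ze'=Te-2\E[\xi t],\qquad zF_2'=TF_2-3\E[\xi^2t].
\]
Set $y=\xi-e$, $C_1=\E[yt]$, and $C_2=\E[y^2(2-T+3t)]$. Then
\[
-z^3(\eta^2/z^2)'=2(1+T)e^2+4eC_1,\qquad -z^3(F_2/z^2)'=2(1+T)e^2+6eC_1+C_2 .
\]
We have $C_2=(5-T)\E[y^2t]+(2-T)\E[y^2(1-t)]$ and $\E[y(1-t)]=-C_1$. By Cauchy--Schwarz,
\[
(1+T)C_2\ge(1+T)\Big(\frac{5-T}T+\frac{2-T}{1-T}\Big)C_1^2=\Big(4+\frac5T+\frac2{1-T}\Big)C_1^2\ge17C_1^2 .
\]
Hence $0.08(1+T)e^2+2.24eC_1+1.04C_2\ge0$, because $2.24^2<4\cdot0.08\cdot1.04\cdot17$. This proves \eqref{Lbound}.

{\em Step 4: The term $J$.} We claim that
\begin{equation}\label{Jbound}
J\ge-0.732\int S\Big(p^3+\frac p2\Big)dQ .
\end{equation}
At $z=\ii\omega$, write $z/(z+b_i)=e^{\ii\psi_i}\cos\psi_i$ and $g=|g|e^{\ii\varphi}$, with all angles in $[0,\pi/2)$. Put $q_i=|h|\rho_i\cos\psi_i$, so that $\sum_{i\ge0}q_ie^{\ii\psi_i}=e^{\ii\varphi}$. Then
\[
\sigma=\sum_{i\ge0}q_i\sin\psi_i\sin(2\psi_i-\varphi),\qquad
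\eta_1=-\sum_{i\ge1}q_i\frac{v_i}{b_i}\sin\psi_i\sin(2\psi_i-\varphi).
\]
We first bound $G=\sum_{i\ge0}q_i\sin^2(2\psi_i-\varphi)$. With $\Delta=\varphi-\psi$, we have
\[
\sin(2\psi-\varphi)=\sin\varphi-2\cos\psi\sin\Delta,\qquad
\sin^2(2\psi-\varphi)=\sin^2\varphi-\sin2\psi\sin2\Delta .
\]
It follows that
\begin{equation}\label{trig}
G-2\sigma=\Big(\sum q_i-2\Big)\sin^2\varphi+4\sum q_i\cos\psi_i\sin\psi_i\sin\Delta_i\,(1-\cos\Delta_i).
\end{equation}
Here $\sum q_i\le\sum q_i(\cos\psi_i+\sin\psi_i)\le\sqrt2$. In the last sum of \eqref{trig}, terms with $\Delta_i\le0$ are nonpositive. For $\Delta>0$, concavity of $\sin$ and of $\log\sin$ gives
\[
\sin\psi\sin\Delta\,(1-\cos\Delta)\le\tfrac{27}2\sin\psi\sin^3(\Delta/3)\le\tfrac{27}2\sin^4(\varphi/4).
\]
Let $\tau=\tan^2(\varphi/4)$. Then $\tan^2(\varphi/2)=4\tau/(1-\tau)^2\ge4\tau+8\tau^2\ge5\tau-\frac1{32}$. So the last term of \eqref{trig} is at most
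\begin{align*}
54\cos\varphi\sin^4(\varphi/4)&=\tfrac{27}8\tau\big(1-\tan^2(\varphi/2)\big)\sin^2\varphi\\
&\le\tfrac{27}8\tau\big(\tfrac{33}{32}-5\tau\big)\sin^2\varphi\le0.18\sin^2\varphi .
\end{align*}
Thus $G\le2\sigma-\frac25\sin^2\varphi$. Maximizing over $\sin\varphi$ gives $G\sin\varphi\le\sqrt{80/27}\,\sigma^{3/2}$.

By Cauchy--Schwarz, $\eta_1^2\le G|h|\omega\sum_i\rho_iv_i^2(b_i^2+\omega^2)^{-3/2}$. Since $B=|h|\sin\varphi$ and $\frac4{3\pi}\sqrt{80/27}<0.732$, we obtain the pointwise bound
\begin{equation}\label{point}
\frac4\pi\nu B\eta_1^2\,\frac{d\omega}\omega\le0.732\,Sp^3\,dQ .
\end{equation}

Next let $\tan\chi_j=\omega/a_j$. From $\sigma=\Re(-zh'/h)$ and $\sin\varphi\sin(2\chi-\varphi)\le\sin^2\chi$,
\[
B\sigma=\sum_jw_j\cos\chi_j\sin\chi_j\sin\varphi\sin(2\chi_j-\varphi)\le\sum_j\frac{w_ja_j\omega^3}{(a_j^2+\omega^2)^2}.
\]
As $\int\omega^4(a^2+\omega^2)^{-2}(1+\omega^2)^{-2}d\omega=\pi/(4(1+a)^3)$, this gives $\frac8\pi\int\nu r^2B\sigma\,d\omega/\omega\le h''(1)$. Using $|x\eta_1|\le x^2\sigma+\eta_1^2/(4\sigma)$, we get
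\[
J\ge-\frac4\pi\int\Big(1+\frac1{2p^2}\Big)\nu B\eta_1^2\frac{d\omega}\omega .
\]
Together with \eqref{point}, this proves \eqref{Jbound}.

{\em Step 5: Conclusion.} Insert \eqref{budget}, \eqref{Lbound}, and \eqref{Jbound} into \eqref{ident}, and apply \eqref{jensen}. Since $0.732(\sqrt2-\frac12)>\frac23$,
\[
\mathcal E_l\ge\int\big(0.008\,\Theta+\tfrac23S-0.26\,h(1)^2\big)\,dQ .
\]
The integrand decreases in $\omega$. So does the density of $Q$ with respect to the probability measure $\frac32\nu r^3d\omega$. By Chebyshev's association inequality, it suffices to show that the integrand has positive mean under that measure.

The mean of $\Theta$ is $1+\sum_js_j/(a_j(1+a_j))=P_1[S]$, and the mean of $\frac23S$ is $P_1[\frac\pi2r^3S]$. Also $P_1[\log S]=\log h(1)^2$, since $\log h$ is bounded and analytic in the right half plane. Jensen's inequality now gives
\[
P_1\big[S(0.008+\tfrac\pi2r^3)\big]\ge h(1)^2\exp P_1\big[\log(0.008+\tfrac\pi2r^3)\big].
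\]
Under $P_1$, $r=\sin\chi$ with $\chi$ uniform on $(0,\pi/2)$, and
\[
0.008+\tfrac\pi2\sin^3\chi\ge\tfrac\pi2\big(1+(6\chi)^{-3}\big)\sin^3\chi .
\]
The mean of $\log\sin\chi$ is $-\log2$. Since $\int_0^\infty\log(1+y^{-3})dy=2\pi/\sqrt3$, the mean of $\log(1+(6\chi)^{-3})$ is at least $\frac1{3\pi}\big(\frac{2\pi}{\sqrt3}-\frac1{18\pi^2}\big)>0.38$. The exponential therefore exceeds $\frac\pi{16}\cdot1.38>0.27>0.26$. Hence $\mathcal E_l>0$.

\subsection{Proof of Theorem \ref{thm:unique}}

Differentiating \eqref{tag} gives
\begin{equation}\label{di}
d_i:=-b_iV_i'(b_i)=h(b_i)\sum_k\rho_k(W_i+W_k)\frac{b_ib_k}{(b_i+b_k)^2}.
\end{equation}

{\em The case $\alpha\ge1$.} The term $k=i$ shows that $d_i\ge\rho_im_i/2$. Theorem \ref{thm:V} gives $d_i\le W_i$, which is bounded by \eqref{cons}. Thus the continuous map $\bsy b\mapsto((\hat c_id_i/\alpha)^{1/\alpha})_i$ takes values in a compact box in $(0,\infty)^K$. Brouwer's theorem gives a solution of \eqref{foc}, and by convexity it is an NE.

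At any NE, $V_i'(b_i)=-\alpha b_i^{\alpha-1}/\hat c_i$. Two distinct NE would therefore make the sum in Proposition \ref{prop:mono} nonpositive, which is impossible.

{\em The case $\alpha<1$.} Take two classes with $\mu_1=\mu_2=1$ and $\rho_2=4\kappa\rho_1$, where $\kappa=(1-\alpha)^2/(4\alpha)$. Put $t=\beta_2/\beta_1$, $s=t/(1+t)$, $w=s(1-s)$, and
\[
F(t)=t^\alpha\,\frac{1/4+4\kappa w}{w+\kappa}.
\]
On $(0,1]$ we have $dw/d\log t=w(1-2s)\ge0$. Since $w(1-\alpha-2s)\le(1-\alpha)^2/8<\alpha\kappa$,
\[
\frac{d\log F}{d\log t}\ge\frac{\alpha\kappa-w(1-\alpha-2s)}{w+\kappa}>0 .
\]
So $F$ increases strictly from $0$ to $1$. Let $t^*$ correspond to $s=(1-\alpha)/2$, and choose $c_2/c_1=F(t^*)$.

Suppose an NE exists along a sequence $\rho\to0$. Neither class prefers the other's priority, and $c_2<c_1$, so $t\le1$. Uniformly in the weights, $1\le h\le\eps^{-1}$ on $(0,\infty)$ and $1\le V\le V(0+)=\eps^{-2}$. Thus \eqref{tag} and \eqref{di} give, uniformly,
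\[
d_1\sim2\rho_1(\tfrac14+4\kappa w),\qquad d_2\sim2\rho_1(w+\kappa),\qquad V(0+)-W_2\sim2\rho_1(s+2\kappa).
\]
By \eqref{foc}, $c_2/c_1=t^\alpha d_1/d_2\sim F(t)$, so $t\to t^*$. A class 2 job cannot gain by letting its priority tend to zero, so $V(0+)-W_2\ge\beta_2^\alpha/c_2=d_2/\alpha$. In the limit this reads
\[
(2\alpha-1)\kappa\ge s(1-\alpha-s)=\alpha\kappa,
\]
which contradicts $\alpha<1$. Hence there is no NE at sufficiently small loads.

\subsection{Proof of Proposition \ref{prop:approx}}

A deviating job can be treated as an extra class of load zero, for which \eqref{net} still holds. We allow such classes. Besides $u_i=(1+O(\eps\Lambda))\bar u$, we prove two estimates needed later:
\begin{equation}\label{C1}
\Omega_i=(1+O(\eps\Lambda))\bar u,\qquad |\dot\Omega_i|\le(1+O(\eps\Lambda))\bar u .
\end{equation}
Here the dot is the total derivative along any motion $\dot b_k=b_kx_k$ with all $|x_k|\le1$.

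Rescale time and weights so that $m_i\in[1,M]$ and $b_i\in[1,\Lambda]$. Let $u_*=u_j=\min_iu_i$. Equation \eqref{net} at $j$ gives
\[
\sum_k\rho_k(u_k-u_*)\frac{b_j}{b_j+b_k}=\eps u_*-m_jb_j .
\]
For every $i$, $b_j/(b_j+b_k)\ge1/(b_i+b_k)$. This yields the first inequality below, and \eqref{net} at $i$ then yields the second:
\begin{equation}\label{max}
\sum_k\rho_k\frac{u_k-u_*}{b_i+b_k}\le\eps u_*-1,\qquad
(u_i-u_*)\sum_k\frac{\rho_k}{b_i+b_k}\le m_i-1+\eps(u_*-W_i).
\end{equation}
These hold at every load. In particular $\eps u_*\ge1$. As $\rho\ge1/2$,
\begin{equation}\label{osc}
u_i-u_*\le4M\eps\Lambda u_*,\qquad \sum_k\rho_k\frac{|u_i-u_k|}{b_i+b_k}\le(M+1)\eps u_* .
\end{equation}
By \eqref{cons}, $\bar u$ is the average of the $u_k$ with weights $\rho_k/b_k$. This proves the proposition.

Let $e$ be the same weighted average of the $\dot u_k$, and let $y_i=\dot u_i-e$. Differentiating \eqref{cons} shows that $e$ is also the average of the $u_kx_k$, so $|e|\le\bar u$. Differentiating \eqref{net} gives
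\[
\frac{\eps y_i}{b_i}+\sum_k\rho_k\frac{y_i-y_k}{b_i+b_k}
=\frac{\eps(u_ix_i-e)}{b_i}+\sum_k\rho_k(u_i-u_k)\frac{b_ix_i+b_kx_k}{(b_i+b_k)^2}.
\]
The right side is $O(\eps\bar u)$ by \eqref{osc}. Subtract the equation at the minimum of $y$, which is nonpositive, from the equation at its maximum, which is nonnegative. Writing $\osc$ for maximum minus minimum, we get $\rho\osc y/(2\Lambda)=O(\eps\bar u)$. Hence $\dot u_i=e+O(\eps\Lambda\bar u)$.

Finally, differentiate \eqref{net} for a job of load zero in its own weight. This gives
\[
\Omega_i=u_i-p_0u_i-\sum_kp_k\frac{b_i}{b_i+b_k}(u_i-u_k),
\]
where $(p_0,p_1,\dots)$ is the probability vector with $p_0\propto\eps/b_i$ and $p_k\propto\rho_k/(b_i+b_k)$. We have $p_0\le2\eps\Lambda$. The logarithmic derivatives of the nonzero $p_k$ and of $b_i/(b_i+b_k)$ are at most $2$ in absolute value. So $\Omega_i-u_i$ and $\dot\Omega_i-\dot u_i$ are both $O(\eps\Lambda\bar u)$, which proves \eqref{C1}.

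\subsection{Proof of Theorem \ref{thm:ht}}

Let $\hat R=(\max\hat c_i/\min\hat c_i)^\theta\le MR$ and $\Lambda_0=2(M+1/\alpha)\hat R$. We take $\eps_0$ small as needed.

{\em An a priori bound.} Consider an NE. Let $i$ have the largest weight and $k$ the smallest, and put $\Lambda=b_i/b_k$. By \eqref{foc} and Theorem \ref{thm:V}, $\alpha b_i^\alpha\le\hat c_iW_i$ and $V_k(b_i/\hat R)\le M\hat RW_i$. A class $k$ job cannot gain by moving to weight $b_i/\hat R$, so
\[
W_k\le V_k(b_i/\hat R)+(b_i/\hat R)^\alpha/\hat c_k\le\tfrac12\Lambda_0W_i .
\]
The first bound in \eqref{osc} needs only $\rho\ge1/2$, and it gives $W_i\le(1/\Lambda+4M\eps)W_k$. If $4M\eps\Lambda_0\le1$, these two inequalities force $\Lambda\le\Lambda_0$.

{\em The first order conditions.} In the coordinates $\log b_i$, the set $\{\osc\log\bsy b\le\log\Lambda_0\}$ is closed and convex. By \eqref{C1}, the map $\log\bsy b\mapsto(\theta\log(\hat c_i\Omega_i/\alpha))_i$ sends it to vectors of oscillation at most $\log\hat R+O(\eps R)\le\log\Lambda_0$. Its Lipschitz constant in the maximum norm is at most $\theta(1+O(\eps R))<1$. So \eqref{foc} has exactly one solution in this set, and there is at most one NE.

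This solution satisfies $b_i=(\hat c_i\bar u/\alpha)^\theta(1+O(\eps R))$. Substitution in \eqref{ubar} shows that $\bar u^{1-\theta}$ is within a factor $1+O(\eps R)$ of its value at the HTE. The estimates of part 1 follow, using Proposition \ref{prop:approx} for $W_i$.

{\em Global optimality.} Let $\bsy b$ be either this solution or the HTE. In both cases $\hat c_i\bar u=\alpha b_i^{\alpha+1}(1+O(\eps R))$. Let $\Psi(s)=\hat c_iV_i(b_ie^s)+b_i^\alpha e^{\alpha s}$. Choose $s_0=s_0(\alpha)$ with $\min(\alpha e^{s_0},e^{\alpha s_0})>\alpha+2$. For $|s|\le s_0$, Proposition \ref{prop:approx} gives
\[
\hat c_iV_i(b_ie^s)=\alpha b_i^\alpha e^{-s}(1+O(\eps R)).
\]
So the payment alone exceeds $\Psi(0)$ for $s\ge s_0$. As $V_i$ decreases, the delay cost alone exceeds $\Psi(0)$ for $s\le-s_0$.

For $|s|\le s_0$, write $\Psi'(s)=\alpha b_i^\alpha e^{\alpha s}(1-e^{\chi(s)})$. Applying \eqref{C1} to the deviating job gives $\chi(0)=O(\eps R)$ and $\chi'\le1+O(\eps R)-(\alpha+1)\le-\alpha/2$. Therefore $\Psi$ has a unique global minimizer $s^*=O(\eps R)$, the zero of $\chi$. Between $0$ and $s^*$ we have $|\Psi'|=O(\eps R)b_i^\alpha$. At the HTE this proves part 2, since the true cost is $m_i^\alpha\Psi$. At the solution of \eqref{foc} we have $\chi(0)=0$, so it is an NE, and part 1 is complete.

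{\em Sharpness.} Take two classes with $\mu_1=\mu_2=1$, and let $\rho_2\to0$ with $\eps$ and the costs fixed. By part 1 the NE converges along a subsequence to a positive vector. In the limit, \eqref{tag} becomes
\[
V(b)=1+\frac{(1-\eps^2)\beta_1}{\eps(b+\eps\beta_1)}.
\]
With $\Lambda=\beta_1/\beta_2\ge1$, conditions \eqref{foc} give
\[
\frac{\beta_1}{\beta_1^{HT}}=\Big(\frac{1-\eps}{1+\eps}\Big)^{1/\alpha},\qquad
\frac\Lambda R=\Big(\frac{1+\eps\Lambda}{1+\eps}\Big)^{2\theta}.
\]
The first relation proves part 3 for $R\le2$. The second gives $\Lambda\ge R$, so $\Lambda/R-1$ is at least a constant times $\eps(R-1)$. Since $\beta_1^{HT}/\beta_2^{HT}=R$, this proves part 3 for $R\ge2$.

\subsection{Proof of Theorem \ref{thm:poa}}

Choose the time unit so that $\mu=1$. Then $b_i=\beta_i$, and all classes face
\[
V(b)=P_b[S]=1+\sum_j\frac{s_j}{a_j(a_j+b)}.
\]

{\em Step 1: The cost of an NE is at most the true cost under the weights $c_i^\theta$.} (Related comparisons of DPS weight vectors appear in \cite{osi}.) Let $\zeta(z)=h(z)/(z+b_l)^2$. Then $\partial S/\partial b_l=2\rho_lS\Re(z\zeta)$. For $k\ne l$, partial fractions and Poisson's formula give
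\[
\frac{\partial W_k}{\partial b_l}=2\rho_lb_k\Big[\zeta(b_k)+\sum_js_j\frac{\zeta(a_j)-\zeta(b_k)}{b_k^2-a_j^2}\Big]>0,
\]
because $\zeta$ is positive and decreasing on $(0,\infty)$. Raising $b_1,\dots,b_j$ by a common factor therefore raises $W_k$ for $k>j$. By scale invariance it lowers $W_k$ for $k\le j$. By \eqref{cons}, the cost changes at rate $\sum_k\rho_k(c_k-c_j)\dot W_k\le0$.

In an NE, a class with higher cost has weight at least as high. Order any tied classes so that $b_1\ge\dots\ge b_K$. By \eqref{foc} and Theorem \ref{thm:V}, $b_i/c_i^\theta=(\Omega_i/\alpha)^\theta$ is nonincreasing in $i$. So, up to scale, the NE is reached from $(c_i^\theta)_i$ by moves of the kind just described.

{\em Step 2: The cost under those weights.} Now let $b_i=(c_i/c_K)^\theta$ and $y_i=1/b_i\le1$. Then $u_i$ is nonincreasing in $i$ and $W_i$ is nondecreasing. Put
\[
r_j=\sum_{i\le j}\rho_i,\qquad n_j=\sum_{i\le j}\rho_iW_i,\qquad \gamma_j=\sum_{i\le j}\frac{\rho_i}{b_i},\qquad F_{ik}=\frac{u_i-u_k}{b_i+b_k}.
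\]
Summing \eqref{net} gives
\begin{equation}\label{cut}
\eps n_j+\sum_{i\le j<k}\rho_i\rho_kF_{ik}=r_j,\qquad n_K=\rho/\eps .
\end{equation}
For $i\le j$, \eqref{max} gives
\[
\sum_{k>j}\rho_kF_{ik}\le\eps(u_K-W_i)\le\eps(u_K-1)\le\eps(u_i-b_i).
\]
The last step uses $b_K=1$ and the fact that $b(V(b)-1)$ increases. Consequently
\begin{align*}
\gamma_Kn_j-\gamma_jn_K&=\sum_{i\le j<k}\rho_i\rho_k(y_i+y_k)F_{ik}\le\sum_{i\le j<k}\rho_i\rho_k(1+y_i)F_{ik}\\
&\le(r_j-\eps n_j)+\eps(n_j-r_j)=\rho r_j .
\end{align*}
Thus $n_j\le n_K\gamma_j/\gamma_K+Hr_j$.

Under the optimal policy the first $j$ classes form an M/M/1 queue of load $r_j$. With $c_{K+1}=0$,
\begin{equation}\label{abel}
\cC=\sum_j(c_j-c_{j+1})n_j,\qquad \cC^{opt}=\sum_j(c_j-c_{j+1})\frac{r_j}{1-r_j}.
\end{equation}
For $j<K$, use the bound on $n_j$ and the inequality $r_j/(1-r_j)\ge r_j$. This gives
\[
\cC\le c_Kn_K(\Pi+\eps\delta H),\qquad \cC^{opt}\ge c_Kn_K(1+\eps\delta),
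\]
which is the stated bound. As $\rho\to1$, Theorem \ref{thm:ht} gives $\eps\cC\to c_K\Pi$ at the NE, while $\eps\cC^{opt}\to c_K$ by \eqref{abel}.

\subsection{Proof of Theorem \ref{thm:exp}}

We keep the notation of the last proof and put $q_j=1-r_j$. The symbol $\lesssim$ hides constants that depend only on $\alpha$ and $K$.

{\em Upper bound.} Scale the costs so that $\cC^{opt}=1$. Then \eqref{abel} gives $c_k\le q_k/r_k$ for all $k$. By Step 1 above we may use the weights $b_i=c_i^\theta$. By \eqref{abel} it suffices to bound $Z=c_jn_j$ for each $j$.

For $i<l$ we have $F_{il}=W_i-(W_i+W_l)b_l/(b_i+b_l)\ge W_i-2u_l/b_i$. So \eqref{cut} gives $n_k\le r_k/q_k+2\gamma_ku_{k+1}$ for $k<K$. Call $k$ {\em good} if $n_k\le2r_k/q_k$. The index $K$ is good. If $k$ is not good, then
\begin{equation}\label{chain}
\gamma_ku_k\le n_k\le4\gamma_ku_{k+1}.
\end{equation}

If $j$ is good, then $Z\le2$. Otherwise let $\ell$ be the first good index after $j$, and put $X=2/(q_\ell Z)$. Since $n_j/r_j\le n_\ell/r_\ell\le2/q_\ell$, we have $X\ge1/q_j\ge1$. For $j<k\le\ell$, \eqref{chain} and $\gamma_j\le r_jc_j^{-\theta}$ give
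\[
Z\le4r_jc_j^{1-\theta}u_{j+1}\lesssim q_j^{1-\theta}u_k .
\]
Also $\rho_ku_kc_k^{-\theta}\le n_k\le2r_k/q_\ell$ and $r_kc_k^\theta\le q_k^\theta$. Together these give $\rho_k\lesssim Xq_j^{1-\theta}q_k^\theta$. As $q_{k-1}=q_k+\rho_k$,
\[
\frac{q_{k-1}}{q_j}\lesssim X\Big(\frac{q_k}{q_j}\Big)^\theta,\qquad\text{that is,}\qquad
\frac{q_j}{q_k}\lesssim\Big(X\frac{q_j}{q_{k-1}}\Big)^{\alpha+1}.
\]
Iterating, and using $1/q_j\le X$, we get $1/q_\ell\lesssim X^{1+(\alpha+1)+\dots+(\alpha+1)^{\ell-j}}\le X^D$. Hence $Z\lesssim q_\ell^{-1+1/D}\le\eps^{-1+1/D}$.

{\em Lower bound.} Put $D_k=((\alpha+1)^k-1)/\alpha$ and $X=\eps^{-1/D}$. Choose $c_k=q_k=X^{-D_k}$ and $\rho_k=q_{k-1}-q_k$, with $q_0=1$. Since $\theta D_k=\theta+D_{k-1}$, we have $R=X^{D_{K-1}}$ and $\rho_kc_k^{-\theta}\sim X^\theta$. In particular $\eps R\to0$. By Theorem \ref{thm:ht}, an NE exists for small $\eps$ and
\[
\cC\sim\frac{\sum_k\rho_kc_k^{1-\theta}}{\eps\sum_k\rho_kc_k^{-\theta}}\sim\frac1{K\eps X}.
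\]
By \eqref{abel}, $\cC^{opt}\le\sum_kc_k/q_k=K$. So $\cC/\cC^{opt}\ge(1-o(1))K^{-2}\eps^{-1+1/D}$.

\end{document}
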